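\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\alt}{~\mid~}
\newcommand{\iso}{\leftrightarrow}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\inl}[1]{\mathtt{inj}_l\,#1}
\newcommand{\inr}[1]{\mathtt{inj}_r\,#1}
\newcommand{\pv}[2]{\langle #1,#2\rangle}
\newcommand{\bind}[2]{\mathtt{let}~#1=#2}
\newcommand{\letv}[3]{\mathtt{let}~#1=#2~\mathtt{in}~#3}
\newcommand{\denot}[1]{\llbracket #1\rrbracket}
\newcommand{\base}[1]{\mathcal{B}_{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Loop}{\mathtt{loop}}
\newcommand{\Swap}{\mathtt{swap}}
\newcommand{\Mix}{\mathtt{mix}}

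\title{From Bounded Evaluation to\\ Unitary Quantum Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Sabry, Valiron and Vizzotto designed a quantum language with lists
  and fixpoints, based on symmetric pattern-matching. Their main
  theorem says that its structurally recursive programs denote unitary
  maps. The proof of surjectivity relies on a proviso that the
  statement omits: the syntactic inverse of the program has to
  terminate. A two-clause loop shows that the theorem is false without
  it.

  We give a short, self-contained proof of the theorem with this
  proviso restored. Every terminating program, and in particular every
  structurally recursive one, denotes an isometry, which is unitary if
  the inverse terminates too. The idea is to cut evaluation off at a
  fixed depth and to answer the calls at that depth with an arbitrary
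  bijection. The result is unitary at every depth, and a terminating
  run does not notice a deep enough cut. The same argument gives a
  necessary and sufficient condition for unitarity.
\end{abstract}

\section{Introduction}

A quantum program that performs no measurement should denote a unitary
map. For a circuit, this holds because unitary maps are closed under
the operations that assemble circuits. A recursive program, however,
is not assembled in finitely many steps. Its branches run in
superposition for different amounts of time, and its inputs span a
space of infinite dimension, where a map can preserve norms without
being surjective. This paper shows how to apply the argument for
circuits directly to such programs.

\paragraph{Quantum loops.}
Recursion under quantum control is known to be
delicate~\cite{qalternation,yingbook}. Building on the reversible
language Theseus~\cite{theseus}, Sabry, Valiron and
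Vizzotto~\cite{svv} proposed a language in which it has a simple
operational meaning. A program, or \emph{iso}, $\omega:a\iso b$ is
made of pattern-matching clauses whose right-hand sides are linear
combinations. Running it on the values of type $a$ defines a linear
map $\denot{\omega}$ between $\ell^2$ spaces. Their main
result~\cite[Theorem~5]{svv} states that $\denot{\omega}$ is unitary
when $\omega$ is closed and its fixpoints are structurally recursive.

\paragraph{The unitarity theorem.}
The proof in~\cite{svv} has four stages. It describes normal forms,
derives boundedness by rearranging series, and treats isos without
recursion by bringing them to a canonical form. It then treats
fixpoints by unfolding them, splitting the space according to the
length of lists, and passing to a limit. We know of no other proof for
this language: later treatments leave out
fixpoints~\cite{dlpz,yangshan} or change the type
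system~\cite{guarded,hyrql}.

The last sentence of that proof obtains surjectivity on the condition
that the syntactic inverse $\omega^{-1}$ is total. This condition does
not follow from the hypotheses. In Sec.~\ref{sec:counter} we give a
structurally recursive iso whose denotation is not surjective, so the
statement as printed is false and cannot be proved.

\paragraph{Our contribution.}
We prove (1) that $\denot{\omega}$ is always a well-defined isometry,
and (2) that it is unitary under the proviso of the original proof
(Theorem~\ref{th:main}). We also determine (3) exactly for which isos
the printed conclusion holds (Theorem~\ref{th:exact}). Structural
recursion is used only to show termination, so all three results hold
for any terminating recursion.

Apart from termination, the proof rests on one induction on an integer
$n$. We evaluate a program normally down to call depth $n$, where a
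fixed bijection answers all calls. This gives a unitary map, built by
finitely many compositions, sums and tensors, and the same
construction applied to $\omega^{-1}$ gives its inverse. On an input
where the program terminates, this map returns the true result once
$n$ is large. We need no boundedness estimate, no canonical forms, no
separate case without recursion, and no splitting of the space by
length.

Sec.~\ref{sec:lang} recalls the language and gives the counterexample.
Sec.~\ref{sec:proof} contains the proofs, which use no result
of~\cite{svv}.

\section{The Language of Quantum Isos}
\label{sec:lang}

We recall the language of~\cite{svv}, in a presentation that is closed
under inversion.

\subsection{Terms and Types}

Types, patterns and isos are as follows, where $c$ stands for a set of
clauses.
\begin{alignat*}{3}
&\text{(Value types)}\quad & a,b &~::=~&&
   \one \alt a\oplus b \alt a\otimes b \alt [a]\\
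&\text{(Iso types)} & T &~::=~&& a\iso b \alt (a\iso b)\to T\\
&\text{(Values)} & v,w &~::=~&&
   () \alt x \alt \inl{v} \alt \inr{v} \alt \pv{v}{w}\\
&\text{(Products)} & p,q &~::=~&& () \alt x \alt \pv{p}{q}\\
&\text{(Isos)} & \omega &~::=~&&
   c \alt f \alt \lambda f.\omega \alt \omega_1\,\omega_2 \alt \mu f.c
\end{alignat*}
The type $[a]$ is identified with $\one\oplus(a\otimes[a])$, with
$[\,]=\inl{()}$ and $v:w=\inr{\pv{v}{w}}$. Values are typed linearly:
in $\Delta\vdash v:a$, each variable of $\Delta$ occurs exactly once
in $v$. Isos are typed as in the simply typed lambda-calculus, and
$\mu f.c$ has type $a\iso b$ if $c$ has this type assuming
$f:a\iso b$. Everything below is well typed and carries its type.

We write $\base{a}$ for the set of closed values of type $a$. It is
nonempty and at most countable. We write $\base{\Delta}$ for the set
of \emph{valuations} $\sigma$ assigning to each variable of $\Delta$ a
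closed value of its type. Patterns $\Delta_i\vdash v_i:a$ form an
\emph{orthogonal decomposition} if they are exhaustive and do not
overlap, that is, if each element of $\base{a}$ is $\sigma(v_i)$ for
exactly one $i$ and one $\sigma\in\base{\Delta_i}$. The predicate OD
of~\cite{svv} is a syntactic test for this property. A single product
is an orthogonal decomposition of its type.

Suppose that $\Theta\vdash p:a'$, that $\Theta'\vdash q:b'$ and that
$\omega:a'\iso b'$. The \emph{binding} $\bind{q}{\omega\,p}$ consumes
the variables of $p$ and introduces those of $q$. We say that it
\emph{leads from} $\Gamma,\Theta$ \emph{to} $\Gamma,\Theta'$, for any
$\Gamma$ disjoint from $\Theta$ and $\Theta'$.\footnote{The rule for
\texttt{let} printed in~\cite{svv} shares one context between its
premises. We read it linearly, as the surrounding text requires.}
A \emph{chain} $L$ is a possibly empty sequence of bindings, each
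starting from the context to which the previous one leads, and $L\,w$
is the nested \texttt{let} with body $w$. A set of clauses of type
$a\iso b$ has the form
\begin{equation}\label{eq:clauses}
  c=\Big\{\; v_i \;\iso\;
  \sum_{j,k=1}^m \alpha_{ij}\,\beta_{jk}\cdot L_j\,w_k
  \;\Big\}_{1\le i\le m},
\end{equation}
where summands with coefficient zero are omitted, and
\begin{itemize}
\item the patterns $\Delta_i\vdash v_i:a$ form an orthogonal
  decomposition, as do the patterns $\Delta'_k\vdash w_k:b$;
\item the chain $L_j$ leads from $\Delta_j$ to $\Delta'_j$;
\item the matrices $\alpha$ and $\beta$ are unitary and only combine
  terms with the same variables: $\alpha_{ij}=0$ unless
  $\Delta_i=\Delta_j$, and $\beta_{jk}=0$ unless
  $\Delta'_j=\Delta'_k$.
\end{itemize}
The typing rule of~\cite{svv} is the case $\beta=\id$, while the iso
\texttt{Gate} and the canonical forms of that paper are the case
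$\alpha=\id$. Using two matrices covers both.

\begin{definition}\label{def:struct}
  A fixpoint $\mu f.c:a_1\otimes\cdots\otimes a_d\iso b$ is
  \emph{structurally recursive} if one factor of its domain, a list
  type, can be distinguished so that the following holds in every
  clause. Each free occurrence of $f$ is in a binding
  $\bind{q}{f\,p}$ of one of the chains of the clause, the
  distinguished component of the left-hand pattern has the form $h:x$,
  and that of $p$ is this same variable $x$. An iso is structurally
  recursive if all its fixpoints are.
\end{definition}

This includes Definition~1 of~\cite{svv}, understood as constraining
every recursive call. We keep the condition out of the typing rules,
because inversion does not preserve it.

\subsection{Semantics}

Evaluating an iso on a value only produces finite formal linear
combinations $t$ of closed \emph{pure terms} $r$, where
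\[
  r ::= v \alt \omega\,v \alt \letv{q}{r}{e},
  \qquad
  e ::= v \alt \letv{q}{\omega\,v}{e},
\]
and \texttt{let} distributes over linear combinations. Isos reduce by
\[
  (\lambda f.\omega)\,\omega'\to\omega[\omega'/f],\qquad
  \mu f.c\to c[\mu f.c/f],\qquad
  \omega_1\,\omega_2\to\omega_1'\,\omega_2
  ~\text{ if }\omega_1\to\omega_1'.
\]
With $c$ as in~\eqref{eq:clauses}, pure terms reduce by
\begin{alignat*}{3}
&\text{(Head)} & \omega\,v &\to \omega'\,v
   &&\text{if }\omega\to\omega',\\
&\text{(IsoApp)}\quad & c~\sigma(v_i) &\to
   \textstyle\sum_{j,k}\alpha_{ij}\beta_{jk}\cdot\sigma(L_j\,w_k),\quad\\
&\text{(LetE)} & \letv{q}{\sigma(q)}{e} &\to \sigma(e),\\
&\text{(Cong)} & \letv{q}{r}{e} &\to \letv{q}{t}{e}
   &&\text{if } r\to t.
\end{alignat*}
In a linear combination, all summands other than values take a step
together. Reduction is deterministic and preserves types.

\begin{definition}
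  A closed iso $\omega:a\iso b$ is \emph{total} if, for each
  $v\in\base{a}$, the term $\omega\,v$ reduces to a linear combination
  of values. We call this combination $\denot{\omega}v$, and extend
  $\denot{\omega}$ linearly to finite combinations of values. These
  form a dense subspace of the Hilbert space
  $\denot{a}=\ell^2(\base{a})$.
\end{definition}

The \emph{syntactic inverse} is defined in~\cite{svv} for classical
isos, and extends to linear combinations by taking adjoints. The chain
$L^{-1}$ lists the bindings of $L$ backwards, with
$\bind{p}{\omega^{-1}q}$ in place of $\bind{q}{\omega\,p}$, and
\[
  c^{-1}=\Big\{\; w_k \;\iso\;
  \sum_{j,i=1}^m \overline{\beta_{jk}}\;\overline{\alpha_{ij}}\cdot
  L_j^{-1}\,v_i \;\Big\}_{1\le k\le m}.
\]
This is again of the form~\eqref{eq:clauses}, with type $b\iso a$ and
matrices $\beta^*$ and $\alpha^*$. Inversion fixes iso-variables and
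commutes with $\lambda$, $\mu$ and application. It is therefore an
involution that commutes with substitution and with the reduction of
isos. In particular, $\omega\to^*c$ if and only if
$\omega^{-1}\to^*c^{-1}$.

\subsection{A Counterexample}
\label{sec:counter}

Write $\num{m}$ for the list of length $m$ in $[\one]$. Given a closed
iso $g:[\one]\iso[\one]$ without fixpoints, define an iso of the same
type by
\[
  \Loop_g=\mu f.\left\{
  \begin{array}{r@{~\iso~}l}
    [\,] & [\,]\\
    h:x & \letv{y}{f\,x}{\letv{z}{g\,y}{h:z}}
  \end{array}\right\}.
\]
The only recursive call is on the tail of the input, so this iso is
well typed and structurally recursive in the sense of~\cite{svv}. Take
for $g$ the transposition
\[
  \Swap=\{\;\num0\iso\num1 \alt \num1\iso\num0 \alt
  ():():x\iso():():x\;\}.
\]
The function $F$ computed by $\Loop_{\Swap}$ on lengths satisfies
$F(0)=0$ and $F(m+1)=\Swap(F(m))+1$. Hence $F(m)=m+1$ for all
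$m\geq1$. The vector $\num1$ is orthogonal to the range of
$\denot{\Loop_{\Swap}}$, and this map is not unitary. Accordingly, the
inverse iso is not total: on the input $\num1$, it calls itself on
$\num1$.

\section{From Bounded Evaluation to Unitary Maps}
\label{sec:proof}

We first check that structurally recursive isos are total. After that,
the form of the fixpoints plays no role.

\subsection{Termination}

The argument is a routine instance of Tait's method~\cite{tait}.

\begin{lemma}\label{lem:total}
  Every closed, structurally recursive iso $\omega:a\iso b$ is total.
\end{lemma}

\begin{proof}
  Say, inductively, that a pure term \emph{halts} if it is a value or
  if it reduces in one step to a combination of pure terms that halt.
  As combinations are finite, such a term reduces to a combination of
  values. Induction on the halting of $r$ gives:
  \begin{quote}
    $(*)$ if $r$ halts, and $\sigma(e)$ halts for every valuation
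    $\sigma$ of the variables of $q$, then $\letv{q}{r}{e}$ halts.
  \end{quote}
  Call a closed iso $\omega:a\iso b$ \emph{good} if $\omega\,v$ halts
  for all $v$, and a closed iso $\omega:(a\iso b)\to T$ good if
  $\omega\,\omega'$ is good for all good $\omega'$. By induction on
  types, an iso that reduces to a good iso is good.

  We show by induction on a structurally recursive $\omega$ that
  $\theta\omega$ is good whenever $\theta$ substitutes good isos for
  its free variables. Variables and applications are immediate, and
  abstractions follow from the last remark. For a set of clauses,
  apply $(*)$ along each chain. For $\omega=\mu f.c$, we show that
  $(\theta\omega)\,v$ halts by an inner induction on the length of the
  distinguished list in $v$. In two steps, this term becomes a
  combination of chains. A binding that did not mention $f$ calls an
  iso that is good by the outer induction. Any other binding calls
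  $\theta\omega$ with the tail of the list in the distinguished
  position, and this call halts by the inner induction, whatever the
  other components are. We conclude by $(*)$.
\end{proof}

\subsection{Modeling Bounded Evaluation with Unitary Maps}

We want a bijection to answer the calls that are nested too deeply. To
have one between any two types, we carry along a counter $s\in\N$. The
set $\base{a}\times\N$ is countably infinite, so we can fix a
bijection $\iota_a$ from it to $\N$. Let
\[
  H_a=\ell^2(\base{a}\times\N)=\denot{a}\otimes\ell^2(\N),
  \qquad
  H_\Delta=\ell^2(\base{\Delta}\times\N),
\]
with basis vectors $\ket{v,s}$ and $\ket{\sigma,s}$. The bijection
$\iota_b^{-1}\iota_a$ induces a unitary map $J_{ab}:H_a\to H_b$, whose
inverse is $J_{ba}$.

\begin{definition}
  Let $n$ be an integer and $t$ a closed term of type $b$. The
  \emph{evaluation to depth $n$} of $t$ with counter $s$ is the
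  finitely supported vector $E_n(t,s)\in H_b$, linear in $t$, given by
  \begin{align}
    E_n(v,s) &= \ket{v,s},\notag\\
    E_n(\letv{q}{r}{e},\,s) &= \sum_{\sigma,s'}
      \big\langle \sigma(q),s' \,\big|\, E_{n-1}(r,s)\big\rangle\;
      E_n(\sigma(e),s'),\label{eq:let}\\
    E_n(\omega\,v,\,s) &=
      \begin{cases}
        E_n(t,s) & \text{if $n>0$, $\omega\to^*c$ and $c\,v\to t$,}\\
        J_{ab}\ket{v,s} & \text{otherwise, where $\omega:a\iso b$.}
      \end{cases}\label{eq:call}
  \end{align}
\end{definition}

For $n\le0$, this is a recursion on the number of \texttt{let}s. For
$n>0$, given $E_{n-1}$, the same recursion defines $E_n$ on values and
\texttt{let}s, and then \eqref{eq:call} defines it on calls. No
termination assumption is involved, here or in the next two lemmas.
The first says that a finite run does not notice a deep enough cut.

\begin{lemma}\label{lem:sound}
  If $t\to^*t'$, then $E_n(t,-)=E_n(t',-)$ for all large $n$.
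\end{lemma}

\begin{proof}
  The reduction consists of finitely many steps on pure terms, so by
  linearity it suffices to consider one of them. For (LetE), the
  equality holds for all $n$ by~\eqref{eq:let}. For (Head) and
  (IsoApp), it holds for $n>0$ by~\eqref{eq:call}. If it holds at
  depth $n-1$ for the premise of (Cong), then it holds at depth $n$
  for the conclusion, by~\eqref{eq:let}.
\end{proof}

The second says that, at a fixed depth, an iso behaves like a circuit.

\begin{lemma}\label{lem:unitary}
  For every closed iso $\omega:a\iso b$ and every $n$, the assignment
  $\ket{v,s}\mapsto E_n(\omega\,v,s)$ defines a unitary map
  $U^n_\omega:H_a\to H_b$, with inverse $U^n_{\omega^{-1}}$.
\end{lemma}

\begin{proof}
  We use induction on $n$, for all $\omega$ at once. If $n\le0$, or if
  $\omega$ does not reduce to a set of clauses, the two maps are
  $J_{ab}$ and $J_{ba}$. Otherwise $\omega\to^*c$ and
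  $\omega^{-1}\to^*c^{-1}$, with $c$ as in~\eqref{eq:clauses}. Define
  \begin{align*}
    P&:H_a\to\textstyle\bigoplus_j H_{\Delta_j}, &
    P\ket{\sigma(v_i),s}&=\textstyle\sum_j\alpha_{ij}\,\ket{j,\sigma,s},\\
    Q&:\textstyle\bigoplus_j H_{\Delta'_j}\to H_b, &
    Q\ket{j,\sigma,s}&=\textstyle\sum_k\beta_{jk}\,\ket{\sigma(w_k),s}.
  \end{align*}
  The orthogonal decomposition $(v_i)_i$ identifies $H_a$ with
  $\bigoplus_iH_{\Delta_i}$. The matrix $\alpha$ is block diagonal,
  with one unitary block for each context, and $P$ is a direct sum of
  transposes of these blocks, one for each pair $(\sigma,s)$. So $P$
  is unitary, and likewise $Q$.

  Consider next a binding $\bind{q}{\omega'p}$ of $c$, leading from
  $\Gamma,\Theta$ to $\Gamma,\Theta'$, with $\omega':a'\iso b'$. The
  products $p$ and $q$ identify $H_{\Gamma,\Theta}$ with
  $\ell^2(\base{\Gamma})\otimes H_{a'}$ and $H_{\Gamma,\Theta'}$ with
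  $\ell^2(\base{\Gamma})\otimes H_{b'}$. The map
  $K=\id\otimes U^{n-1}_{\omega'}$ between these spaces is unitary by
  induction, and \eqref{eq:let} says that for
  $\sigma\in\base{\Gamma,\Theta}$,
  \[
    E_n\big(\sigma(\letv{q}{\omega'p}{e}),s\big)
    =\sum_{\sigma',s'}\langle\sigma',s'|K\ket{\sigma,s}\;
     E_n(\sigma'(e),s').
  \]
  Let $K_j:H_{\Delta_j}\to H_{\Delta'_j}$ be the composite of the maps
  $K$ along the chain $L_j$. Iterating the last equation gives, when
  $\Delta'_j=\Delta'_k$,
  \[
    E_n\big(\sigma(L_j\,w_k),s\big)
    =\sum_{\sigma',s'}\langle\sigma',s'|K_j\ket{\sigma,s}\;
     \ket{\sigma'(w_k),s'}.
  \]
  Summing with the coefficients $\alpha_{ij}\beta_{jk}$ of (IsoApp),
  we obtain
  \[
    U^n_\omega=Q\circ\Big(\bigoplus_jK_j\Big)\circ P,
  \]
  which is unitary. In the same factorization for $c^{-1}$, the map
  $Q^*$ takes the place of $P$ and $P^*$ takes the place of $Q$. The
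  bindings come in the opposite order, and by induction each $K$
  becomes $K^{-1}$. Hence $U^n_{\omega^{-1}}=(U^n_\omega)^{-1}$.
\end{proof}

\subsection{Modeling Isos as Isometries and Unitary Maps}

The theorem now follows by taking $n$ large.

\begin{theorem}\label{th:main}
  Let $\omega:a\iso b$ be a closed iso that is structurally recursive
  or, more generally, total.
  \begin{enumerate}
  \item The map $\denot{\omega}$ extends uniquely to a bounded linear
    map $\denot{a}\to\denot{b}$, and this map preserves scalar
    products.
  \item If $\omega^{-1}$ is total, then $\denot{\omega}$ is unitary,
    with inverse $\denot{\omega^{-1}}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:total}, $\omega$ is total. Let $u$ be a finite
  combination of values of type $a$. By Lemma~\ref{lem:sound},
  \begin{equation}\label{eq:eventually}
    U^n_\omega(u\otimes\ket{s})=\denot{\omega}u\otimes\ket{s}
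    \qquad\text{for all large }n.
  \end{equation}
  Since $U^n_\omega$ is unitary, $\|\denot{\omega}u\|=\|u\|$. A linear
  map that preserves norms on a dense subspace extends uniquely by
  continuity to an isometry, which proves~(1).

  For~(2), let $w\in\base{b}$ and $u=\denot{\omega^{-1}}w$. Applying
  \eqref{eq:eventually} to both $\omega$ and $\omega^{-1}$, we get for
  large $n$
  \[
    \denot{\omega}u\otimes\ket{0}
    =U^n_\omega\,U^n_{\omega^{-1}}\ket{w,0}=\ket{w,0}.
  \]
  So $\denot{\omega}u=w$. The range of an isometry is closed, and this
  one contains every basis vector, so it is all of $\denot{b}$.
\end{proof}

By Lemma~\ref{lem:total}, the hypothesis of~(2) holds as soon as
$\omega^{-1}$ is structurally recursive too, which can be read off the
program. This covers all isos without fixpoints, so
Theorem~\ref{th:main} contains Theorems~3 and~4 of~\cite{svv}. It also
covers everything built from these isos and the recursive examples
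\texttt{cnot*}, \texttt{map} and \texttt{mapAccu} of that paper, since
in each of them the recursive call produces the tail of the output
list.

\subsection{When the Inverse Does Not Terminate}

If $\omega^{-1}$ terminates on $w$, its bounded evaluations on $w$ are
eventually constant. What unitarity requires is only that they
converge.

\begin{theorem}\label{th:exact}
  Let $\omega:a\iso b$ be closed and total. A value $w\in\base{b}$ is
  in the range of $\denot{\omega}$ if and only if the sequence
  $\xi_n(w)=E_n(\omega^{-1}w,0)$ converges in norm. Thus
  $\denot{\omega}$ is unitary if and only if this sequence converges
  for every $w\in\base{b}$.
\end{theorem}

\begin{proof}
  Put $V=\denot{\omega}\otimes\id$. By~\eqref{eq:eventually},
  $U^n_\omega\xi$ tends to $V\xi$ for all $\xi$ in a dense subspace of
  $H_a$, and hence for all $\xi\in H_a$, since these maps are
  isometries. By Lemma~\ref{lem:unitary},
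  \[
    \|\xi_n(w)-\xi\|=\big\|\,\ket{w,0}-U^n_\omega\xi\,\big\|
    \;\longrightarrow\;\big\|\,\ket{w,0}-V\xi\,\big\|.
  \]
  So $\xi_n(w)$ converges to $\xi$ exactly when $V\xi=\ket{w,0}$. Such
  a $\xi$ exists exactly when $w$ is in the range of $\denot{\omega}$.
  The last claim follows because this range is closed.
\end{proof}

\begin{example}
  In Sec.~\ref{sec:counter}, replace $\Swap$ by the iso $\Mix$ that
  sends $\num0$ to $(\num0+\num1)/\sqrt2$, sends $\num1$ to
  $(\num0-\num1)/\sqrt2$, and fixes longer lists. Let $S$ be the
  isometry $\ket{\num m,s}\mapsto\ket{\num{m+1},s}$. For
  $\omega=\Loop_{\Mix}$ we have $\xi_n(\num0)=\ket{\num0,0}$ when
  $n\ge1$, and when $n,m\ge2$,
  \begin{gather*}
    \xi_n(\num1)=\tfrac1{\sqrt2}\,S\big(\ket{\num0,0}+\xi_{n-1}(\num1)\big),
    \qquad
    \xi_n(\num2)=\tfrac1{\sqrt2}\,S\big(\ket{\num0,0}-\xi_{n-1}(\num1)\big),\\
    \xi_n(\num{m+1})=S\,\xi_{n-1}(\num m).
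  \end{gather*}
  The first recurrence iterates a strict contraction, so
  $\xi_n(\num1)$ converges, with limit
  $\sum_{k\ge1}2^{-k/2}\ket{\num k,0}$. The other sequences then
  converge too, and $\denot{\Loop_{\Mix}}$ is unitary. This limit has
  infinite support, so by Lemma~\ref{lem:sound} the inverse does not
  terminate on $\num1$.
\end{example}

\section{Conclusion}

A terminating iso denotes an isometry because, on any finite set of
inputs, it agrees with a unitary map. Its denotation is itself unitary
exactly when the inverses of these approximations converge, and
structural recursion on the input alone does not ensure this.

Several ingredients of the proof are borrowed. Bounded unfolding of
fixpoints, and the factorization of a set of clauses into a matrix and
a direct sum of chains, are both in~\cite{svv}.
Equation~\eqref{eq:let} is the usual sum over intermediate results,
found for instance in the semantics that Yang and Shan~\cite{yangshan}
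give to the fragment without recursion. Approximating recursion by
cutting it off is standard, also for quantum programs with classical
control~\cite{xuyingvaliron}, and it is a classical fact that a strong
limit of unitaries is an isometry that may fail to be
unitary~\cite{halmos}. What we add is the choice of a bijection at the
cut, where one usually places a diverging program. The approximations
then stay unitary, so we need no order on linear maps. The lack of a
suitable order is a known obstacle to interpreting recursion in
Hilbert spaces~\cite[Sec.~5.2]{lemonnier}.

The idea of constraining a loop on both sides is not ours either. In
the classical setting, Chardonnet, Saurin and
Valiron~\cite[Definition~3.12]{csv} use a notion of structural
recursion that distinguishes an inductive component of the output as
well as one of the input. Theorem~\ref{th:main} shows that, in the
quantum setting, any discipline ensuring termination in both
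directions also ensures unitarity.

\begin{thebibliography}{10}

\bibitem{qalternation}
Badescu, C., Panangaden, P.:
\newblock Quantum alternation: Prospects and problems.
\newblock In: \textit{Proc. QPL'15} (2015) 33--42

\bibitem{yingbook}
Ying, M.:
\newblock Foundations of Quantum Programming.
\newblock Elsevier Science (2016)

\bibitem{theseus}
James, R.P., Sabry, A.:
\newblock Theseus: A high level language for reversible computing.
\newblock Work-in-progress report, Reversible Computation (2014)

\bibitem{svv}
Sabry, A., Valiron, B., Vizzotto, J.K.:
\newblock From symmetric pattern-matching to quantum control.
\newblock In: \textit{Proc. FoSSaCS'18} (2018). Numbering refers to the
  extended version, arXiv:1804.00952

\bibitem{dlpz}
Dave, K., Lemonnier, L., P\'echoux, R., Zamdzhiev, V.:
\newblock A programming language combining quantum and classical control.
\newblock arXiv:2511.22537 (2025)

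\bibitem{yangshan}
Yang, Y., Shan, C.-c.:
\newblock Simulating quantum computation using probabilistic programming.
\newblock arXiv:2611.21904 (2026)

\bibitem{guarded}
Lemonnier, L.:
\newblock Non-cartesian guarded recursion with daggers.
\newblock In: \textit{Proc. MFPS'26} (2026). arXiv:2409.14591

\bibitem{hyrql}
Chardonnet, K., Hainry, E., P\'echoux, R., Vinet, T.:
\newblock Resource-aware quantum programming with general recursion and
  quantum control.
\newblock In: \textit{Proc. FSCD'26} (2026) 12:1--12:20

\bibitem{tait}
Tait, W.W.:
\newblock Intensional interpretations of functionals of finite type~I.
\newblock Journal of Symbolic Logic \textbf{32}(2) (1967) 198--212

\bibitem{xuyingvaliron}
Xu, Z., Ying, M., Valiron, B.:
\newblock Reasoning about recursive quantum programs.
\newblock arXiv:2107.11679 (2021)

\bibitem{halmos}
Halmos, P.R.:
\newblock A Hilbert Space Problem Book, 2nd edn.
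\newblock Springer (1982)

\bibitem{lemonnier}
Lemonnier, L.:
\newblock The Semantics of Effects: Centrality, Quantum Control and
  Reversible Recursion.
\newblock PhD thesis, Universit\'e Paris-Saclay (2024). arXiv:2406.07216

\bibitem{csv}
Chardonnet, K., Saurin, A., Valiron, B.:
\newblock A Curry-Howard correspondence for linear, reversible computation.
\newblock Logical Methods in Computer Science \textbf{21}(3) (2025).
  arXiv:2302.11887

\end{thebibliography}
\end{document}
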